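# Pathological Mori fibre spaces from two explicit vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that in characteristics 2 and 3 a klt Mori fibre space can have a base that is not klt, and can carry a relatively non-trivial torsion line bundle. We give short, self-contained proofs of both theorems. Each example is the quotient of a trivial projective bundle by one explicit vector field, and its singularities are controlled by an elementary inequality between valuations. The method also extends the first theorem to characteristics 5 and 7. In characteristic 2 it gives a terminal threefold Mori fibre space over a surface that is not log canonical.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A *klt Mori fibre space* is a projective morphism $f\colon V\to W$ of normal $k$-varieties with $\dim W<\dim V$, such that $V$ is $\mathbb Q$-factorial and klt, $f_*\mathcal O_V=\mathcal O_W$, $\rho(V/W)=1$, and $-K_V$ is $f$-ample. We also consider the following condition.

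> **(F)** Every fibre of $f$ is irreducible of dimension one, and $f^{-1}(W^0)\simeq W^0\times\mathbb P^1$ over some non-empty open set $W^0\subset W$.

We reprove the two main results of [Ta], namely Theorems 1.1 and 1.2 there.

**Theorem 1** (Tanaka). *Let $p\in\{2,3\}$. There is a klt Mori fibre space $f\colon V\to W$ satisfying* (F) *such that $\dim V=4$ and $W$ is a $\mathbb Q$-factorial threefold that is not klt.*

**Theorem 2** (Tanaka). *Let $p\in\{2,3\}$. There are a klt Mori fibre space $f\colon V\to W$ from a threefold to a smooth curve and a Cartier divisor $M$ on $V$ such that $M\not\sim_f0$ and $pM\sim_f0$.*

### Previous work

Tanaka's proofs are the only ones I know. He first constructs a log del Pezzo surface over an imperfect field, ruled over a non-smooth curve of genus one. This uses an analysis of singular conics and inversion of adjunction. Theorem 2 then requires the contraction theorem for excellent surfaces. Theorem 1 requires a threefold flip and a divisorial contraction, both built with Keel's theorem, as well as resolution of threefold singularities. Finally, the examples are spread out over a curve.

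For $p\ge5$, Bernasconi and Kollár [BK, §5] gave Mori fibre spaces with terminal total space, non-log-canonical base and higher-dimensional fibres. They use quotients by $\mathbb Z/p$ and Yasuda's results on their discrepancies [Ya].

Posva [P1] computed how discrepancies change under quotients by foliations. In [P2, §3] he showed, by blowing up, that the quotient of $\mathbb A^n$ ($n\ge2$) by $\sum x_i^2\partial_{x_i}$ is canonical for $n\ge p$ and is not klt for $n\le p-1$.

### What is new

Theorem 1 is a special case of the following statement. The quotients are defined in §2.

**Theorem 3.** *Let $p$ be any prime. Let $n\ge2$ and $d\ge1$ be integers with $p\nmid d$ and*
$$(p-2)d<n\le(p-1)d .$$
*Consider the vector fields*
$$\delta=\sum_{i=1}^n x_i^{d+1}\partial_{x_i}\ \text{ on }\mathbb A^n,\qquad D=\delta+t^2\partial_t\ \text{ on }\mathbb A^n\times\mathbb P^1 .$$
*Then*
$$f\colon V=(\mathbb A^n\times\mathbb P^1)/D\longrightarrow W=\mathbb A^n/\delta$$
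*is a klt Mori fibre space satisfying* (F), *and $W$ is $\mathbb Q$-factorial and not klt. If $n<(p-1)d$, then $W$ is not log canonical (lc).*

Here are some admissible values. The first two rows give Theorem 1, with a stronger conclusion on $W$.

| $p$ | $(n,d)$ | $\dim V$ | $W$ |
|---|---|---|---|
| $2$ | $(3,5)$ | $4$ | not lc |
| $3$ | $(3,2)$ | $4$ | not lc |
| $2$ | $(2,3)$ | $3$ | not lc |
| $3$ | $(2,1)$ | $3$ | not klt |
| odd | $(p-1,1)$ | $p$ | not klt |

Theorem 2 comes from a second vector field (§4). In §5 we show that $V$ in Theorem 3 is terminal when $p=2$, and that Theorem 1 also holds for $p=5,7$. To my knowledge, these two complements and the threefold fibrations in the table are new.

The idea of dividing a trivial bundle by a diagonal action is as in [BK]. For $d=1$ the vector field $\delta$ is Posva's, and the singularities of $V$ and $W$ are those of [P2]. That case does not cover $p=2$.

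Lemma 4 below is also known. Part (a) is the formula of Rudakov and Shafarevich [RS], part (b) is a reformulation of the formula in [P1, Theorem 4.2.5], and part (c) is classical. We prove all three. The simplification comes from writing (b) in terms of logarithmic derivatives, so that all discrepancies can be bounded at once by differentiating the coordinate functions.

We use no resolution of singularities, minimal model program or spreading out. Tanaka's intermediate result on surfaces over imperfect fields [Ta, Theorem 1.4] is neither needed nor reproved.

## 2. Quotients by a vector field

### Log discrepancies

Let $X$ be a normal variety with $K_X$ $\mathbb Q$-Cartier. A *divisorial valuation over $X$* is a valuation $v=\operatorname{ord}_E$, where $E$ is a prime divisor on a normal variety with a birational morphism to $X$. Its log discrepancy is
$$A_X(v)=1+\operatorname{ord}_v\eta-v(\operatorname{div}_X\eta).$$
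Here $\eta$ is any non-zero rational top form, and $v(G)$ denotes the coefficient of $E$ in the pull-back of a $\mathbb Q$-Cartier divisor $G$. The variety $X$ is klt if $A_X(v)>0$ for all $v$, lc if $A_X(v)\ge0$ for all $v$, and terminal if $A_X(v)>1$ for all exceptional $v$.

If $Y$ is smooth and $y_1,\dots,y_N$ are étale coordinates at the centre of $v$, then
$$A_Y(v)\ge1\qquad\text{and}\qquad A_Y(v)\ge v(y_1)+\dots+v(y_N).\tag{1}$$
Indeed, $\bigwedge dy_i$ is regular along $E$, and $\bigwedge (dy_i/y_i)$ has at most a simple pole along $E$.

### Quotients

Let $Y$ be a smooth variety of dimension $N$ with function field $L$. Let $D$ be a $k$-derivation of $L$ whose kernel $L_0$ satisfies $[L:L_0]=p$.

This condition holds if $D\ne0$ and $D^p=0$. In that case $D$ is an $L_0$-linear operator with one-dimensional kernel and vanishing $p$-th power, so $[L:L_0]\le p$. Equality holds because $L^p\subset L_0\ne L$.

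The quotient $X=Y/D$ is the topological space of $Y$ with the sheaf $\mathcal O_X=\mathcal O_Y\cap L_0$. We have $\mathcal O_Y^p\subset\mathcal O_X\subset\mathcal O_Y$. Hence $X$ is a normal variety with function field $L_0$, and Frobenius factors into finite homeomorphisms
$$Y\xrightarrow{\ \pi\ }X\longrightarrow Y^{(p)}.$$
Moreover, **$X$ is $\mathbb Q$-factorial**: if $g$ is a local equation of a prime divisor on $Y$, then $g^p$ defines a positive multiple of its image in $X$.

For a divisorial valuation $v$ over $Y$, write $v|_{L_0}=e\,\bar v$, where $e$ is the ramification index. The map $v\mapsto\bar v$ is a bijection onto the divisorial valuations over $X$. To see this, take quotients of normal birational models of $Y$ and, conversely, normalise models of $X$ in $L$.

Locally on $Y$ we can write $D=gD'$, where $g\in L^*$ and $D'$ is a regular vector field whose zero set has codimension at least two. We call $D'$ a *local generator*. It has the same kernel as $D$. The local divisors $\operatorname{div}g$ glue to a divisor $(D)$ on $Y$. Finally, put
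$$m_v(D)=\inf_{g\in L^*}v\!\left(\frac{Dg}{g}\right).$$

**Lemma 4.**

(a) $\pi^*K_X\sim K_Y-(p-1)(D)$.

(b) *If $D$ is a local generator at the centre of $v$, then*
$$e\,A_X(\bar v)=A_Y(v)-(p-1)\,m_v(D).$$

(c) *If $D$ is regular and does not vanish at $y\in Y$, then $X$ is smooth at $\pi(y)$.*

*Proof.* All differentials are taken over $k$.

*Step 1: comparing top forms.* Choose $u\in L\setminus L_0$. Then $L=L_0[T]/(T^p-u^p)$, so
$$\Omega_L=\frac{\Omega_{L_0}\otimes L}{\langle d(u^p)\rangle}\oplus L\,du,\tag{2}$$
where $d(u^p)$ is computed in $\Omega_{L_0}$. Counting dimensions gives $d(u^p)\ne0$. So any $\eta\in\Omega^N_{L_0}$ can be written as $\eta=d(u^p)\wedge\theta$. Put
$$\eta^\sharp=(Du)^{p-1}\,du\wedge\pi^*\theta\ \in\ \Omega_L^N .$$
This does not depend on $\theta$, because $\pi^*d(u^p)=0$.

It does not depend on $u$ either. Let $u_1=P(u)$ be another choice, with $P\in L_0[T]$, and put $c=P'(u)$. Then
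$$d(u_1^p)=c^p\,d(u^p),\qquad Du_1=c\,Du,\qquad du_1\equiv c\,du,$$
the last modulo the $(N-1)$-dimensional space spanned by $\pi^*\Omega_{L_0}$. Thus $\theta$ is replaced by $c^{-p}\theta$, and $\eta^\sharp$ is multiplied by $c^{p-1}\cdot c\cdot c^{-p}=1$.

*Step 2: comparing orders.* Let $R\subset S$ be the valuation rings of $\bar v$ and $v$. Since $S$ is finite over $R$, either $e=p$, or $e=1$ and the residue field extension has degree $p$. In the first case let $u$ be any uniformiser of $S$. In the second, let $u$ be a unit whose residue generates the residue field extension.

In both cases $v(\sum_{i<p}a_iu^i)=\min_i v(a_iu^i)$ for all $a_i\in L_0$. We also have $D(\sum a_iu^i)=(Du/u)\sum i\,a_iu^i$. Therefore
$$S=\bigoplus_{i=0}^{p-1}Ru^i,\qquad m_v(D)=v(Du/u),\qquad e=1+(p-1)v(u).\tag{3}$$
In particular, (2) holds with $R,S$ in place of $L_0,L$.

The rings $R$ and $S$ are local rings of smooth varieties, so $\Omega_R$ and $\Omega_S$ are free of rank $N$. Hence $d(u^p)$ is part of a basis of $\Omega_R$. If $\theta$ is the wedge product of the other basis elements, then $du\wedge\pi^*\theta$ generates $\Omega^N_S$. So for every $\eta\neq0$,
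$$\operatorname{ord}_v\eta^\sharp=e\operatorname{ord}_{\bar v}\eta+(p-1)\,v(Du).\tag{4}$$

*Step 3: proof of* (a) *and* (b). If $v$ comes from a prime divisor on $Y$, then $v(Du)$ is the coefficient of that divisor in $(D)$, since $S=R[u]$. Thus (4) gives
$$\operatorname{div}_Y\eta^\sharp=\pi^*\operatorname{div}_X\eta+(p-1)(D),$$
which proves (a).

For $v$ as in (b), this identity gives $v(\operatorname{div}_Y\eta^\sharp)=e\,\bar v(\operatorname{div}_X\eta)$. Subtract this from (4) and add $1=e-(p-1)v(u)$. The result is $A_Y(v)=eA_X(\bar v)+(p-1)v(Du/u)$, which is (b) by (3).

*Step 4: proof of* (c). After multiplying $D$ by a unit, we may assume that $Du=1$ for some $u\in\mathcal O_{Y,y}$. Let $g=\sum_{i\le j}a_iu^i\in\mathcal O_{Y,y}$, with $j<p$ and $a_i\in L_0$. Then $j!\,a_j=D^jg\in\mathcal O_{Y,y}$. By induction on $j$, all $a_i$ lie in $\mathcal O_{X,\pi(y)}$. So $\mathcal O_{Y,y}$ is free over $\mathcal O_{X,\pi(y)}$. Regularity descends along flat local homomorphisms of Noetherian local rings [Ma, Theorem 23.7], and (c) follows. ∎

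**Lemma 5.** *Suppose that $Y=B\times\mathbb P^r$, with $B$ smooth and affine and $r\ge1$. Put $V=Y/D$ and $W=\operatorname{Spec}(k[B]\cap L_0)$. Then the natural map $f\colon V\to W$ is a projective morphism of normal varieties with $f_*\mathcal O_V=\mathcal O_W$ and $\rho(V/W)=1$. Its fibres are irreducible of dimension $r$. If $\pi^*K_V$ has negative degree on the fibres $\mathbb P^r$, then $-K_V$ is $f$-ample.*

*Proof.* The ring $k[B]\cap L_0=H^0(V,\mathcal O_V)$ is normal and lies between $k[B]^p$ and $k[B]$. So $W$ is a normal variety, $B\to W$ is a finite homeomorphism, and $f_*\mathcal O_V=\mathcal O_W$. The variety $V$ is finite over $Y^{(p)}$. It is therefore projective over $B^{(p)}$, and hence over $W$.

As a map of topological spaces, $f$ is the projection $Y\to B$. This gives the claim on fibres. Since $\pi$ is finite and surjective, $\pi^*$ embeds $N^1(V/W)$ in $N^1(Y/B)\simeq\mathbb R$ and detects relative ampleness. This gives the remaining claims. ∎

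## 3. Proof of Theorems 1 and 3

Let $B=\mathbb A^n$ and $Y=B\times\mathbb P^1$, with $\delta$ and $D$ as in Theorem 3.

**The fibration.** We have
$$D(x_i^{-d})=-d,\qquad D(t^{-1})=-1.\tag{5}$$
So the derivation $D^p$ kills $t^{-1}$ and every $x_i^{-d}$. Since $p\nmid d$, it follows that $D^p=0$, and hence $\delta^p=0$. Thus §2 applies, and $V=Y/D$ and $W=B/\delta$ are normal and $\mathbb Q$-factorial.

The field $\delta$ vanishes only at the origin. By (5), $D$ is regular and nowhere zero along $t=\infty$, so it vanishes only at the point $o=\{x_1=\dots=x_n=t=0\}$. As $n\ge2$, both fields are local generators everywhere. Lemma 4(a) gives $\pi^*K_V\sim K_Y$.

By Lemma 5, $f$ is projective with irreducible one-dimensional fibres, $f_*\mathcal O_V=\mathcal O_W$, $\rho(V/W)=1$, and $-K_V$ is $f$-ample.

Let $B^0=\{x_1\ne0\}$, with image $W^0\subset W$. Over $B^0$, the function $\tau=t^{-1}-x_1^{-d}/d$ is a coordinate on the fibres $\mathbb P^1$, and $D\tau=0$ by (5). The kernels of $D$ on $k[B^0][\tau]$ and $k[B^0][\tau^{-1}]$ are therefore $k[W^0][\tau]$ and $k[W^0][\tau^{-1}]$. So $f^{-1}(W^0)\simeq W^0\times\mathbb P^1$, and (F) holds.

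**$W$ is not klt.** Let $v$ be the order of vanishing at the origin of $B$, so that $A_B(v)=n$. The derivation $\delta$ raises the order of a polynomial by at least $d$. Logarithmic derivatives are additive on products, so $m_v(\delta)\ge d$. Lemma 4(b) gives
$$e\,A_W(\bar v)\le n-(p-1)d\le0 .$$
Thus $W$ is not klt, and it is not lc if $n<(p-1)d$.

**$V$ is klt.** By Lemma 4(c), we need only consider valuations $v$ centred at $o$. Put $m=m_v(D)$. By Lemma 4(b), we must show that $A_Y(v)>(p-1)m$. This is clear if $m\le0$, so assume $m>0$.

Since $Dx_i/x_i=x_i^d$ and $Dt/t=t$, the definition of $m$ gives $v(x_i)\ge m/d$ and $v(t)\ge m$. By (1) and the hypothesis $n>(p-2)d$,
$$A_Y(v)\ \ge\ \sum_{i=1}^n v(x_i)+v(t)\ \ge\ \Big(\frac nd+1\Big)m\ >\ (p-1)m .$$

This proves Theorem 3. Theorem 1 is the case $n=3$, with $d=5$ for $p=2$ and $d=2$ for $p=3$. ∎

## 4. Proof of Theorem 2

Let $B=\operatorname{Spec}k[s^{\pm1}]$ and $Y=B\times\mathbb P^2$, with homogeneous coordinates $x,y,z$. Put $c=1$ if $p=3$, and choose $c\in k\setminus\mathbb F_2$ if $p=2$. Write $(x^2-cy^2)/(x-cy)=b/a$, where
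$$(a,b)=\begin{cases}(1,\ x+y)&\text{if }p=3,\\ (x+cy,\ x^2+cy^2)&\text{if }p=2.\end{cases}$$
Let $\beta=\deg b=\deg a+1$. In both cases $(p-1)\beta=2$, and direct substitution shows:

> $(*)$ If $(x,y)\neq(0,0)$ and either $a(x,y)=0$ or $x,y\in\{0,1\}$, then $b(x,y)\neq0$.

**The vector field.** On $k(s,x,y,z)$, consider the derivation
$$\Delta=x^2\partial_x+y^2\partial_y+z^2\partial_z+\frac ba\,s\,\partial_s .$$
It is homogeneous of degree one in $x,y,z$. So for each $\ell\in\{x,y,z\}$, the derivation $D_\ell=a\ell^{-\beta}\Delta$ preserves $L=k(Y)$. On $L$, all three have the same kernel $L_0=L\cap\ker\Delta$.

The derivation $\Delta$ sends each of $1/x$, $1/y$, $1/z$ to $-1$, and it kills $s/(x-cy)$. Hence $L_0$ contains
$$w=\frac{1/x-1/z}{1/y-1/z}=\frac{(z-x)\,y}{(z-y)\,x}\qquad\text{and}\qquad w'=\frac{s}{(x-cy)(1/x-1/z)} .$$
Since $L=k(w,w',x/z)$ and $x/z\notin L_0$, we get $[L:L_0]=p$.

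Put $V=Y/D_z$, a $\mathbb Q$-factorial threefold. Lemma 5 gives a projective morphism $f$ from $V$ to the smooth curve $W=\operatorname{Spec}k[s^{\pm p}]$, with $f_*\mathcal O_V=\mathcal O_W$ and $\rho(V/W)=1$.

**$-K_V$ is $f$-ample.** On the chart $\ell=1$, let $\xi$ be either of the other two coordinates of $\mathbb P^2$. Then
$$D_\ell\,\xi=a\,\xi(\xi-1),\qquad D_\ell\,s=b\,s .$$
By $(*)$, the zeros of $D_\ell$ on this chart lie on the curve $Z=\{x=y=0\}$. So $D_\ell$ is a local generator on its chart.

From $D_z=(\ell/z)^\beta D_\ell$ we get $(D_z)=-\beta\{z=0\}$. By Lemma 4(a), $\pi^*K_V$ has degree $-3+(p-1)\beta=-1$ on the fibres $\mathbb P^2$. So $-K_V$ is $f$-ample by Lemma 5.

**$V$ is klt.** By Lemma 4(c), $V$ is smooth outside $\pi(Z)$. Let $v$ have centre contained in $Z$, and work on the chart $z=1$. Since $x-1$ is a unit along $Z$,
$$m_v(D_z)\le v(D_zx/x)=v(a).$$
If $p=3$, then $v(a)=0$. If $p=2$, then $a,y,s$ are coordinates, so (1) gives $A_Y(v)\ge v(a)+v(y)>v(a)$. In both cases $A_Y(v)>(p-1)m_v(D_z)$. So $V$ is klt by Lemma 4(b).

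**The torsion divisor.** We detect it by a logarithmic derivative, as in Samuel's descent [Sa].

The prime divisors $H_1=\{z=x\}$ and $H_2=\{z=y\}$ of $Y$ are disjoint from $Z$. Their images $G_1,G_2$ thus lie in the smooth locus of $V$ and are Cartier. The function $w\in L_0$ has order $\pm1$ along each $H_i$. So $\pi$ has ramification index one there, and $\pi^*G_i=H_i$.

Put $M=G_1-G_2$ and $g=(z-x)/(z-y)$. Then $\pi^*M=\operatorname{div}_Yg$. Since $g^p\in L_0$ and $\pi^*$ is injective on divisors,
$$pM=\operatorname{div}_V(g^p)\sim0 .$$

Suppose that $M\sim_f0$, so that $M=\operatorname{div}_V\varphi+f^*G$ for some $\varphi\in L_0^*$ and some divisor $G$ on $W$. Then $g/\varphi$ has no zeros or poles on the generic fibre $\mathbb P^2_{k(s)}$ of $Y\to B$. So $g=\lambda\varphi$ with $\lambda\in k(s)^*$. Taking logarithmic derivatives gives
$$x-y=\frac{\Delta g}{g}=\frac{s\lambda'(s)}{\lambda(s)}\cdot\frac ba .$$
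Thus $b$ is a $k(s)$-multiple of $(x-y)a$. This is impossible, since $b(1,1)\ne0$ by $(*)$. Hence $M\not\sim_f0$. ∎

## 5. Two complements

This section is not needed for Theorems 1–3.

**Proposition 6.** *If $p=2$, the variety $V$ in Theorem 3 is terminal. In particular, $(n,d)=(2,3)$ gives a terminal threefold Mori fibre space over a surface that is not lc.*

*Proof.* As $V$ is smooth outside $\pi(o)$, it suffices to show that $A_V(\bar v)>1$ for every $v$ centred at $o$. Put $m=m_v(D)$ and $t'=t+x_1^d$. Since $d$ is odd, $Dt'=t'^2$. Hence $v(t)\ge m$ and $v(t')\ge m$. Lemma 4(b) and (1) give
$$e\,A_V(\bar v)\ge\sum_{i=1}^nv(x_i)+\big(v(t)-m\big),$$
and the same holds with $t'$ in place of $t$.

Suppose that $A_V(\bar v)\le1$. Since $e\le2\le n$ and every $v(x_i)\ge1$, we must have
$$e=2,\qquad v(x_1)=1,\qquad v(t)=v(t')=m .$$
We can then take $u=x_1$ in (3), which gives $m=d$ and $S=R\oplus Rx_1$. Consequently $D(S)\subset x_1^{d+1}S$. But $g=t/x_1^d$ is a unit of $S$, and $Dg=t'g$ has valuation $d$. This is a contradiction. ∎

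**Proposition 7.** *Suppose that $p-1=\sum_j r_j(r_j+1)/2$ for positive integers $r_j$ with $n=\sum_jr_j\ge2$. Then there is a klt Mori fibre space satisfying* (F) *whose base is $\mathbb Q$-factorial of dimension $n$ and not klt. In particular, Theorem 1 also holds for $p=5$ and $p=7$.*

The same triangular numbers govern linear $\mathbb Z/p$-quotients in [Ya].

*Proof.* For $1\le r<p$, consider the vector field
$$\delta_r=\sum_{i=1}^r(x_1x_i-x_{i+1})\,\partial_{x_i}\quad\text{on }\mathbb A^r,\qquad\text{where }x_{r+1}=0 .$$
In the coordinates $x_i=X_i/X_0$, it is induced by the linear derivation of $k[X_0,\dots,X_r]$ with $X_i\mapsto-X_{i+1}$ for $i<r$ and $X_r\mapsto0$. Hence $\delta_r^p=0$. At a zero of $\delta_r$ we have $x_i=x_1^i$ and $x_1^{r+1}=0$, so the only zero is the origin.

Let $\delta$ be the sum of the commuting fields $\delta_{r_j}$ on $B=\prod_j\mathbb A^{r_j}$. Let $D=\delta+t^2\partial_t$ on $Y=B\times\mathbb P^1$. Then $\delta^p=0$ and $D^p=0$, and the only zeros of $\delta$ and $D$ are the origin and $o$, respectively. So Lemmas 4(a) and 5 apply to $f\colon V=Y/D\to W=B/\delta$ exactly as in §3. Three points remain.

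*Condition* (F). Since $\delta$ is non-zero and nilpotent, there is $g\in k[B]$ with $\delta g\ne0$ and $\delta^2g=0$. Over $\{\delta g\ne0\}$, the fibre coordinate $\tau=t^{-1}+g/\delta g$ is killed by $D$. It trivialises $f$ as in §3.

*$W$ is not klt.* Give the variable $x_i$ of each factor weight $i$, and let $v$ be the corresponding monomial valuation. Its log discrepancy $A_B(v)$ is the sum of the weights, which is $p-1$. The field $\delta$ is homogeneous of degree one for these weights, so $m_v(\delta)\ge1$. Lemma 4(b) gives $A_W(\bar v)\le0$.

*$V$ is klt.* As in §3, it suffices to treat $v$ centred at $o$ with $m=m_v(D)>0$. In each factor $\mathbb A^r$ we have $Dx_r/x_r=x_1$, so $v(x_1)\ge m$. The identity $x_{i+1}=x_1x_i-Dx_i$ then gives $v(x_i)\ge im$ by induction. Also $v(t)\ge m$. By (1),
$$A_Y(v)\ge(p-1)m+m>(p-1)m,$$
so $A_V(\bar v)>0$ by Lemma 4(b).

For the last assertion, take $(r_1,r_2)=(2,1)$ if $p=5$ and $r_1=3$ if $p=7$. In both cases $n=3$. ∎
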